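\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\crit}{\operatorname{Crit}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal rigidity of multicritical circle maps]{Renormalization and optimal rigidity of multicritical circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

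\begin{abstract}
Consider two $C^3$ circle homeomorphisms with any finite number of non-flat critical points and with the same signature. Suppose that their renormalizations around a single pair of corresponding critical points converge together exponentially fast in the $C^0$ topology. We prove that the conjugacy is then a $C^1$ diffeomorphism for every irrational rotation number, and that it is $C^{1+\alpha}$ whenever the denominators $q_n$ of the rotation number grow at most exponentially. This condition is optimal: for every other rotation number we construct $C^\infty$ counterexamples. Together with a theorem of Guarino, Martens and de Melo, these results determine exactly the rotation numbers for which $C^4$ maps with one critical point are $C^{1+\alpha}$ rigid (Corollary \ref{maincoro}).
\end{abstract}

\maketitle

\section{Introduction}

A \emph{multicritical circle map} is a $C^3$ circle homeomorphism with a finite, positive number of critical points, each of power-law type (Definition \ref{defmulti}). Throughout the paper, rotation numbers are irrational. Yoccoz \cite{Yoc} showed that such a map is topologically conjugate to a rotation. The rigidity problem asks how smooth the conjugacy between two of these maps is, when it matches their critical points and criticalities. The usual approach has two steps: one proves that the renormalizations of the two maps converge together, and one converts this convergence into smoothness.

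This paper deals with the second step. We carry it out for any number of critical points and any rotation number, and we find the exact arithmetic condition under which it yields a H\"older continuous derivative.

\subsection{Main results}
Let $c_0,\dots,c_{N-1}$ be the critical points of $f$ in cyclic order, with $c_N=c_0$. Let $d_i$ be the criticality of $c_i$, let $\rho$ be the rotation number, and let $\mu_f$ be the invariant probability measure.

\begin{definition}
The \emph{signature} of $f$ is the list $(\rho;N;d_0,\dots,d_{N-1};\delta_0,\dots,\delta_{N-1})$, where $\delta_i=\mu_f[c_i,c_{i+1})$.
\end{definition}

When $f$ and $g$ have the same signature, there is a homeomorphism $h$ with $h\circ f=g\circ h$ that carries the $i$-th critical point of $f$ to the $i$-th critical point of $g$, for every $i$. We call $h$ \emph{the conjugacy}, and we call $c_i$ and $h(c_i)$ \emph{corresponding} critical points. Writing $q_n$ for the denominators of the convergents of $\rho=[a_0,a_1,\dots]$, we set
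\[
\mathcal L=\Big\{\rho\in(0,1)\setminus\mathbb Q:\ \sup_{n\ge1}\frac1n\log q_n<\infty\Big\}.
\]

\begin{maintheorem}\label{thmA}
Let $f$ and $g$ be $C^3$ multicritical circle maps with the same signature. Suppose that their renormalizations around one pair of corresponding critical points converge together exponentially fast in the $C^0$ topology. Then:
\begin{enumerate}
\item the conjugacy $h$ is a $C^1$ diffeomorphism;
\item if $\rho\in\mathcal L$, then $h$ is a $C^{1+\alpha}$ diffeomorphism for some $\alpha>0$.
\end{enumerate}
For {\rm(1)}, convergence at the rate $O(n^{-\tau})$ is enough, where $\tau$ is a constant depending on $f$ and $g$.
\end{maintheorem}

For one critical point, de Faria and de Melo \cite{dFdM} obtained $C^{1+\alpha}$ regularity from exponential $C^0$ convergence when $\rho$ lies in a certain full measure set $\mathcal A$. Khanin and Teplinsky \cite{KT} obtained $C^1$ regularity from exponential $C^2$ convergence, for all $\rho$. For two critical points, Estevez and Guarino \cite{EG} proved $C^{1+\alpha}$ regularity for $\rho\in\mathcal A$, assuming exponential $C^1$ convergence at both critical points. Later, Estevez \cite{Est} proved $C^1$ regularity for all $\rho$, assuming exponential $C^2$ convergence. The extension of \cite{EG} to any number of critical points is quoted in \cite[Theorem 4.2]{ESY}, but \cite{EG} leaves it as an expectation. For rotation numbers of bounded type, Gorbovickis and Yampolsky \cite{GY} proved both convergence of renormalization and $C^{1+\alpha}$ rigidity for analytic multicritical maps and for $C^3$ bi-cubic maps.

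The set $\mathcal A$ is defined by three conditions. The first is $\limsup\frac1n\sum_{j\le n}\log a_j<\infty$, which says precisely that $\rho\in\mathcal L$, since $a_0\cdots a_n\le q_{n+1}\le2^{n+1}a_0\cdots a_n$. The second is $\frac1n\log a_n\to0$, and the third restricts the averages of $\log a_j$ over short blocks. Theorem \ref{thmA} removes the last two conditions, which is new even for $N=1$. For instance, if $a_n=2^n$ when $n$ is a power of $2$ and $a_n=1$ otherwise, then $\rho\in\mathcal L\setminus\mathcal A$. The remaining condition cannot be weakened.

\begin{maintheorem}\label{thmB}
Let $f$ be any $C^\infty$ multicritical circle map whose rotation number is not in $\mathcal L$. Arbitrarily close to $f$ in the $C^\infty$ topology there is a $C^\infty$ multicritical circle map $g$, with the same signature, such that:
\begin{enumerate}
\item around every pair of corresponding critical points, the renormalizations of $f$ and $g$ converge together exponentially fast in the $C^2$ topology;
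\item the conjugacy is not $C^{1+\alpha}$ for any $\alpha>0$.
\end{enumerate}
\end{maintheorem}

The first $C^\infty$ examples of this kind are in \cite[Section 5]{dFdM}. They have one critical point, and their rotation numbers satisfy $\limsup\frac1n\log a_n=\infty$. Avila \cite{Av} gave analytic examples. Theorem \ref{thmB} also covers slowly growing partial quotients, such as $a_n=n+1$.

\subsection{Rigidity of maps with one critical point}
Guarino, Martens and de Melo \cite[Theorem B]{GMdM} proved the following: if two $C^4$ critical circle maps have one critical point each, of the same odd criticality, and have the same irrational rotation number, then their renormalizations converge together exponentially fast in the $C^2$ topology. In this setting our results become unconditional.

\begin{corollary}\label{maincoro}
Fix an odd integer $d\ge3$ and an irrational $\rho\in(0,1)$. Consider the $C^4$ critical circle maps with rotation number $\rho$ and a single critical point, of criticality $d$. Every two of them are $C^{1+\alpha}$ conjugate, for some $\alpha>0$, if and only if $\rho\in\mathcal L$. The same holds with $C^\infty$ in place of $C^4$.
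\end{corollary}

Sufficiency follows from \cite{GMdM} and Theorem \ref{thmA}. For necessity, apply Theorem \ref{thmB} to any $C^\infty$ map in the class, and note that a $C^1$ conjugacy must match the critical points, so it equals $h$.

We do not prove convergence of renormalization for any new class of maps. We also do not decide whether $\mathcal L$ is optimal in the analytic category.

\subsection{Strategy of the proofs}
The proofs in \cite{dFdM,EG} use fine grids. We work instead, as in \cite{KT}, with the ratios $|h(I)|/|I|$ over dynamical intervals, which we take at every point of the circle. The argument has three stages.

First we show that $h$ is almost affine at scale $n$ around the given critical point. The other critical points may cut the return map into several long almost parabolic passages. We synchronize these passages one after another, using the critical points of two consecutive renormalizations as markers. Next we pull the estimate back to all points. Finally we compare scale $n$ with scale $n+1$. Deep inside a passage this needs no closeness of $f$ and $g$: by a sharp form of Yoccoz's lemma, the lengths of the fundamental domains there follow a universal profile.

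Theorem \ref{thmB} comes from a pigeonhole argument. An interval at scale $n$ next to a critical point is at most exponentially small, yet one of its first $q_{n+1}$ images has length at most $1/q_{n+1}$. Transporting a small bump along these images gives a diffeomorphism that almost commutes with $f$ and has a large H\"older norm.

\subsection*{Brief summary}
Section \ref{secprel} collects the real bounds and the distortion estimates derived from them. Section \ref{secred} reduces Theorem \ref{thmA} to a quantitative statement, Theorem \ref{thmC}. Section \ref{secbridges} studies almost parabolic passages. Theorem \ref{thmC} is proved in Section \ref{secC}, and Theorem \ref{thmB} in Section \ref{secB}.

\section{Preliminaries}\label{secprel}

\subsection{Multicritical circle maps}

\begin{definition}\label{defmulti}
A \emph{multicritical circle map} is an orientation preserving $C^3$ homeomorphism $f$ of $S^1=\R/\mathbb Z$ whose critical set $\crit f$ is finite and non-empty, and such that near each $c\in\crit f$ one has $f=f(c)+\varphi|\varphi|^{d-1}$. Here $\varphi$ is an orientation preserving $C^3$ diffeomorphism with $\varphi(c)=0$, and $d>1$ is the \emph{criticality} of $c$.
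\end{definition}

We write $X\lesssim Y$ or $X=O(Y)$ for an inequality up to a multiplicative constant that depends only on $f$ and $g$, and $X\asymp Y$ when $X\lesssim Y\lesssim X$. The letters $A$ and $C$ denote large constants of the same kind, which may increase from one occurrence to the next. The level $n$ is always assumed large.

Let $Sf=D^3f/Df-\frac32(D^2f/Df)^2$ be the Schwarzian derivative. Near a critical point $c$ of criticality $d$, the local form gives
\begin{equation}\label{local}
Df(z)\asymp|z-c|^{d-1},\qquad|D\log Df(z)|\lesssim|z-c|^{-1},\qquad-Sf(z)\asymp|z-c|^{-2}.
\end{equation}
The \emph{distortion} of a diffeomorphism $\phi$ on an arc $U$ is $\Dist(\phi,U)=\sup_{x,y\in U}\log\big(D\phi(x)/D\phi(y)\big)$.

\subsection{Real bounds}
We use the indexing $q_0=1$, $q_1=a_0$, $q_{n+1}=a_nq_n+q_{n-1}$. Let $I_n(x)$ be the closed arc from $x$ to $f^{q_n}(x)$ that contains $f^{q_{n+2}}(x)$. Put
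\begin{gather*}
\lambda_n(x)=|I_n(x)|,\qquad J_n(x)=I_n(x)\cup I_{n+1}(x),\\
T_n(x)=[f^{-q_n}(x),f^{q_n}(x)],\qquad T_n^*(x)=[f^{-2q_n}(x),f^{2q_n}(x)],
\end{gather*}
where the last two are the short arcs around $x$. The arcs $I_n(f^ix)$, $0\le i<q_{n+1}$, together with the arcs $I_{n+1}(f^ix)$, $0\le i<q_n$, are the atoms of the \emph{dynamical partition} $\mathcal P_n(x)$. Its vertices are the points $f^i(x)$ with $0\le i<q_n+q_{n+1}$.

The following facts can be read off from the rotation.
\begin{itemize}
\item We have $f(T_n(x))=T_n(fx)$, and $y\in T_n(x)$ if and only if $x\in T_n(y)$.
\item We have $T_{n+1}(x)\subset T_n(x)\subset T_n^*(x)\subset J_{n-3}(x)$.
\item The arcs $T_n(f^ix)$, $0\le i<q_{n+1}$, cover the circle.
\item No point lies in more than $16$ of the arcs $T_n^*(f^ix)$, $0\le i<2q_{n+1}$.
\end{itemize}

The next theorem goes back to Herman \cite{H} and \'Swi\k{a}tek \cite{Sw}. Proofs in our setting are in \cite{EdF,EdFG}; part (b) is \cite[Lemma 3.3]{EdF}.

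\begin{theorem}[Real bounds]\label{realbounds}
{\rm(a)} For $c\in\crit f$, adjacent atoms $I,J$ of $\mathcal P_n(c)$ satisfy $|I|\asymp|J|$. {\rm(b)} For every $x\in S^1$ we have $\lambda_n(f^{q_n}x)\asymp\lambda_n(x)$.
\end{theorem}

If $y\in I_n(x)$, each of the arcs $I_n(x)$, $I_n(y)$ is covered by the other and one of its $f^{\pm q_n}$-images. So $\lambda_n(y)\asymp\lambda_n(x)$ by (b). With (a), it follows that an atom of $\mathcal P_n(c)$ containing $x$ has length $\asymp\lambda_n(x)$. Moreover, every atom of $\mathcal P_n(c)$ contains at least two atoms of $\mathcal P_{n+2}(c)$. Hence there is $\kappa\in(0,1)$ such that
\begin{equation}\label{scales}
\begin{gathered}
\lambda_n(y)\asymp\lambda_n(x)\quad(y\in T_n^*(x)),\qquad\lambda_{n+p}(x)\lesssim\kappa^p\lambda_n(x)\quad(p\ge0),\\
\lambda_{n+1}(c)\asymp\lambda_n(c)\quad(c\in\crit f).
\end{gathered}
\end{equation}
We quote two more results.

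\begin{theorem}[Koebe principle, {\cite[Chapter IV, Theorem 3.1]{dMvS}}]\label{koebe}
Let $M\subset T$ be arcs such that $f^k|_T$ is a diffeomorphism and $\sum_{i<k}|f^iT|\le\Sigma$. If both components of $f^k(T\setminus M)$ have length at least $\sigma|f^kM|$, then $\Dist(f^k,M)$ is bounded in terms of $f$, $\Sigma$ and $\sigma>0$.
\end{theorem}

\begin{theorem}[Estevez and de Faria \cite{EdF}]
A topological conjugacy $h$ between two multicritical circle maps that maps one critical set onto the other is quasisymmetric.
\end{theorem}

We use quasisymmetry in the following standard form: for arcs $U\subset V$,
\begin{equation}\label{qs}
\Big(\frac{|U|}{|V|}\Big)^{A}\lesssim\frac{|hU|}{|hV|}\lesssim\Big(\frac{|U|}{|V|}\Big)^{1/A}.
\end{equation}

\subsection{Distortion of iterates}
Decompositions like the next one appear in \cite{EdF,EdFG}, and \cite{Est} uses $C^3$ bounds for the return maps. We need versions that hold at every point of the circle, so we give the proofs.

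\begin{lemma}\label{decomp}
For $x\in S^1$ and $0\le j\le2q_{n+1}$, the map $f^j|_{T_n(x)}$ is a composition of a bounded number of maps of the following two kinds, where $y$ belongs to the orbit of $x$.
\begin{enumerate}
\item[(R)] \emph{Regular steps} $f^k:T_n(y)\to T_n(f^ky)$, where $k\le2q_{n+1}$ and $f^k$ has no critical point in $T_n^*(y)$. On $T_n(y)$ they satisfy
\[
Df^k\asymp\frac{\lambda_n(f^ky)}{\lambda_n(y)},\qquad|D\log Df^k|\lesssim\frac1{\lambda_n(y)},\qquad|Sf^k|\lesssim\frac1{\lambda_n(y)^2}.
\]
\item[(C)] \emph{Critical steps} $f:T_n(y)\to T_n(fy)$, where $T_n^*(y)$ contains a critical point $c$, of criticality $d$. On $T_n(y)$ they satisfy
\[
Df(z)\asymp\frac{\lambda_n(fy)}{\lambda_n(y)}\Big(\frac{|z-c|}{\lambda_n(y)}\Big)^{d-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Call $i<j$ a \emph{critical time} if $T_n^*(f^ix)$ meets $\crit f$. There are at most $16N$ critical times, and cutting the orbit at these times gives the decomposition. In a critical step $\lambda_n(fy)\asymp\lambda_n(y)^d$, so (C) follows from \eqref{local}. The first estimate in (R) is Theorem \ref{koebe}, applied to $T_n(y)\subset T_n^*(y)$.

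Next let $z\in T_n(y)$ and $z_i=f^i(z)$. The chain rule $Sf^k(z)=\sum_{i<k}Sf(z_i)Df^i(z)^2$ and \eqref{local} give
\[
\lambda_n(y)^2\,|Sf^k(z)|\lesssim\sum_{c\in\crit f}\ \sum_{i<k}\frac{\lambda_n(z_i)^2}{|z_i-c|^2}.
\]
Fix $c$ and a large level $n_0$. The points $z_i\notin T_{n_0}(c)$ contribute $O(\sum\lambda_n(z_i))=O(1)$. Group the others according to the largest $m\le n$ with $z_i\in T_m(c)$. In the $m$-th group we have $|z_i-c|\gtrsim\lambda_m(c)$: for $m<n$ because $z_i\notin T_{m+1}(c)$, and for $m=n$ because $c\notin T_n^*(f^iy)$. Also $\lambda_n(z_i)\lesssim\kappa^{n-m}\lambda_m(c)$. Finally $\sum\lambda_n(z_i)\lesssim\lambda_m(c)$ over the group, since the arcs $I_n(z_i)\subset T_m^*(c)$ have bounded overlap. So the group contributes $O(\kappa^{n-m})$, and the bound on $Sf^k$ follows.

The function $w=(Df^k)^{-1/2}$ is comparable to a constant on $T_n(y)$ and satisfies $D^2w=-\frac12Sf^k\cdot w$. Hence $|Dw|\lesssim w/\lambda_n(y)$, which is the remaining estimate.
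\end{proof}

\begin{lemma}\label{distortion}
Let $x\in S^1$, $0\le j\le2q_{n+1}$ and $r=\min\{1,\dist(x,\crit f^j)/\lambda_n(x)\}$.
\begin{enumerate}
\item[(a)] For every arc $U\subset T_n(x)$,
\[
\Big(\frac{|U|}{\lambda_n(x)}\Big)^A\lesssim\frac{|f^jU|}{\lambda_n(f^jx)}\lesssim\frac{|U|}{\lambda_n(x)}.
\]
\item[(b)] We have $r^A\lesssim Df^j(x)\,\lambda_n(x)/\lambda_n(f^jx)\lesssim r^{1/A}$.
\item[(c)] If $r\asymp1$, then $\dist(f^ix,\crit f)\gtrsim\lambda_n(f^ix)$ for all $0\le i<j$. Moreover $|D\log Df^j(x)|\lesssim\lambda_n(x)^{-1}$ and $|Sf^j(x)|\lesssim\lambda_n(x)^{-2}$.
\item[(d)] We have $Sf^{q_{n+1}}<0$ at every regular point of $f^{q_{n+1}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds for each step in Lemma \ref{decomp}, hence for their composition.

Put $t_i=\min\{1,\dist(f^ix,\crit f)/\lambda_n(f^ix)\}$. The critical points of $f^j$ in $T_n(x)$ are the points $f^{-i}(c)$ with $i<j$ and $c\in T_n(f^ix)\cap\crit f$. Applying (a) to the arcs that join them to $x$, we get $r^A\lesssim\min_{i<j}t_i\lesssim r$. We have $t_i\asymp1$ unless $i$ is a critical time. By Lemma \ref{decomp}, the quantity in (b) is comparable to the product of the numbers $t_i^{d-1}$ over the critical times, each with its own criticality $d$. This proves (b). Part (c) follows from the same bound on $\min t_i$, from Lemma \ref{decomp} and \eqref{local}, and from the chain rule.

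For (d), which extends \cite[Lemma 4.1]{EdFG}, write $Sf^{q_{n+1}}(x)=\sum_iSf(f^ix)Df^i(x)^2$. Since $Sf$ is bounded above, (b) shows that the positive terms add up to at most $C\lambda_n(x)^{-2}\sum_i\lambda_n(f^ix)^2\lesssim\kappa^n\lambda_n(x)^{-2}$. There is a critical time $i<q_{n+1}$, because the arcs $T_n(f^ix)$ cover the circle. By (R) and \eqref{local}, the first such time contributes at most $-C^{-1}\lambda_n(x)^{-2}$.
\end{proof}

\subsection{Renormalization}
Fix $c\in\crit f$. Let $B_n^f$ be the affine chart with $B_n^f(c)=0$ and $B_n^f(f^{q_n}c)=1$. It maps $J_n(c)$ onto $[-s_n^f,1]$, where $s_n^f=\lambda_{n+1}(c)/\lambda_n(c)\asymp1$. The \emph{$n$-th renormalization} $\mathcal R_c^nf$ is the pair of branches
\[
\eta_n^f=B_n^f\circ f^{q_{n+1}}\circ(B_n^f)^{-1}\ \text{ on }[0,1],\qquad\xi_n^f=B_n^f\circ f^{q_n}\circ(B_n^f)^{-1}\ \text{ on }[-s_n^f,0].
\]
Define the same objects for $g$ at $h(c)$. Let $\tau_f$ be the M\"obius map sending $-s_n^f,0,1$ to $-1,0,1$, and define $\tau_g$ likewise. As in \cite{EG}, the $C^r$ distance between the two renormalizations is
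\[
\dd_r(n)=\max\Big\{|s_n^f-s_n^g|,\ \big\|\tau_f\circ\mathcal R_c^nf\circ\tau_f^{-1}-\tau_g\circ\mathcal R_{h(c)}^ng\circ\tau_g^{-1}\big\|_{C^r}\Big\},
\]
the norm being taken on each branch. The rescaled conjugacy $H_n=B_n^g\circ h\circ(B_n^f)^{-1}$ fixes $0$ and $1$.

\begin{lemma}\label{metric}
\begin{enumerate}
\item[(a)] If $F$ and $G$ are corresponding branches of the two renormalizations, then $|F(x)-G(y)|\lesssim|x-y|+\dd_0(n)$ for all $x$ and $y$ in their respective domains.
\item[(b)] We have $\dd_0(n)\lesssim\|H_n-\Id\|_{C^0}$.
\item[(c)] If all criticalities are at least $3$, then $\dd_2(n)\lesssim\dd_0(n)^{1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $\tau_f^{\pm1}$ are uniformly smooth and depend on $s_n^f$ in a Lipschitz way. The branches are uniformly Lipschitz by Lemma \ref{distortion}(a). This gives (a). For (b), note that $|s_n^f-s_n^g|\le\|H_n-\Id\|$, and that $\tau_gH_n\tau_f^{-1}$ conjugates the normalized pairs and is $O(\|H_n-\Id\|)$-close to the identity. Under the hypothesis of (c), every step in Lemma \ref{decomp} is bounded in $C^3$ after rescaling. Hence so are the branches, and (c) is the interpolation inequality between $C^0$ and $C^3$.
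\end{proof}

\section{A reduction of Theorem \ref{thmA}}\label{secred}

Consider the positive continuous functions
\[
\sigma_n(x)=\frac{|h(I_n(x))|}{|I_n(x)|},\qquad x\in S^1.
\]

\begin{maintheorem}\label{thmC}
Let $f$ and $g$ be $C^3$ multicritical circle maps with the same signature, and let $\dd_0(n)$ refer to one critical point $c_0$ of $f$. There is $\theta=\theta(f,g)>0$ with the following property. Suppose that $\eps_n>0$ tends to zero and that, for all large $n$,
\begin{equation}\label{hyp}
\dd_0(n)\le\eps_n,\qquad\eps_n/2\le\eps_{n+1}\le\eps_n.
\end{equation}
Then for all large $n$, all $x\in S^1$ and all $y\in T_n(x)$,
\[
\Big|\log\frac{\sigma_n(y)}{\sigma_n(x)}\Big|\le\eps_n^\theta\qquad\text{and}\qquad\Big|\log\frac{\sigma_{n+1}(x)}{\sigma_n(x)}\Big|\le\eps_n^\theta.
\]
\end{maintheorem}

\begin{proof}[Theorem \ref{thmC} implies Theorem \ref{thmA}]
Take $\eps_n$ to be a multiple of $\mu^n$, with $\mu\in[\frac12,1)$, or a multiple of $n^{-\tau}$, with $\tau>1/\theta$. Then $\sum\eps_n^\theta<\infty$, so $\sigma_n$ converges uniformly to a positive continuous function $\sigma$. Any arc $U$ is tiled by consecutive arcs $I_n(z_k)$, up to a remainder whose length tends to zero. Thus
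\[
|hU|=\sum_k\sigma_n(z_k)|I_n(z_k)|+o(1)\longrightarrow\int_U\sigma.
\]
So $Dh=\sigma$, which proves (1).

In the exponential case we also get $|\log Dh(y)-\log Dh(x)|=O(\mu^{\theta n})$ for $y\in T_n(x)$. If $\rho\in\mathcal L$, Corollary \ref{lower} below gives $\Lambda>1$ with $\lambda_n\ge\Lambda^{-n}$ everywhere. Given nearby points $x\ne y$, let $n$ be the largest level with $y\in T_n(x)$. Then $|x-y|\gtrsim\lambda_{n+1}(x)\ge\Lambda^{-n-1}$. Hence $\log Dh$ is H\"older continuous with exponent $\alpha=\min\{1,\theta\log(1/\mu)/\log\Lambda\}$. This proves (2).
\end{proof}

\section{Bridges}\label{secbridges}

\subsection{Almost parabolic maps}
Let $\phi$ be a $C^3$ diffeomorphism from an interval $[x_0,x_\ell]$ into $\R$, and suppose that the points $x_\nu=\phi^\nu(x_0)$ increase with $\nu$. We call $\ell$ the \emph{length} of $\phi$. For $0\le\nu<\ell$ put
\[
W_\nu=[x_\nu,x_{\nu+1}],\qquad m_\nu=\min\{\nu+1,\ell-\nu\}.
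\]

\begin{lemma}[Yoccoz; see {\cite[Appendix B]{dFdM}}]\label{yoccoz}
Suppose that $S\phi<0$ and that $W_0$ and $W_{\ell-1}$ have length at least $\sigma(x_\ell-x_0)$. Then $|W_\nu|$ is comparable to $(x_\ell-x_0)m_\nu^{-2}$, with constants depending only on $\sigma>0$.
\end{lemma}

We say that $\phi$ is \emph{$L$-controlled} if $D\phi\ge1/L$, if $|D^s\phi|\le L$ for $s=1,2,3$, and if $1/L\le m_\nu^2|W_\nu|\le L$ for all $\nu$. In the rest of this subsection all maps are $L$-controlled, and implicit constants depend only on $L$. For $0\le k\le\nu<\ell$, with $W_{-1}=\emptyset$, we have
\begin{equation}\label{tail}
\Dist(\phi^{\nu-k},W_{k-1}\cup W_k)\lesssim\sum_{i=k}^{\nu}m_i^{-2}\lesssim\frac1{\min\{m_k,m_\nu\}}.
\end{equation}

The next lemma turns Yoccoz's comparison into an asymptotic formula. The idea of approximating the passage by a quadratic model is taken from \cite{KT}.

\begin{lemma}\label{profile}
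There is a number $b=b(\phi)\asymp1$ such that, for $0\le\nu<\ell$,
\[
|W_\nu|=\frac1b\left(\frac{\pi}{(\ell+1)\sin\frac{\pi m_\nu}{\ell+1}}\right)^2\exp\big(O(m_\nu^{-1/2})\big).
\]
\end{lemma}

\begin{proof}
For bounded $m_\nu$ the formula holds with any $b\asymp1$, so we may assume that $\ell$ is large. The function $v(x)=\phi(x)-x$ satisfies $v\asymp m_\nu^{-2}$ on $W_\nu$, because $v(x)=(x_{\nu+1}-x)+(\phi(x)-\phi(x_\nu))$. Its minimum $v_0\asymp\ell^{-2}$ is therefore attained at an interior point $p\in W_k$ with $m_k\asymp\ell$. Put $b=\frac12D^2v(p)\ge0$ and $Q(x)=v_0+b(x-p)^2$.

For $x\in W_\nu$ we have $|x-p|\lesssim1/m_\nu$, hence $|v(x)-Q(x)|\lesssim m_\nu^{-3}$. In particular $m_\nu^{-2}\lesssim\ell^{-2}+bm_\nu^{-2}+m_\nu^{-3}$. Taking for $\nu$ a large constant, we find $b\asymp1$. Since $|DQ|\lesssim1/m_\nu$ on $W_\nu$, we obtain
\begin{equation}\label{quad}
Q(x)=|W_\nu|+O(m_\nu^{-3})\qquad(x\in W_\nu).
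\end{equation}
When $m_\nu$ is bounded we have $|x-p|\asymp1$ on $W_\nu$, so $Q\asymp1$ there. Thus $\int_{W_\nu}dx/Q=1+O(1/m_\nu)$ for every $\nu$. Also, the integral of $1/Q$ over $\R\setminus[x_0,x_\ell]$ is bounded.

Let $\Theta(x)=\int_{-\infty}^xdt/Q(t)$ and $\Theta_\infty=\Theta(+\infty)=\pi/\sqrt{bv_0}$. Summing the previous estimates gives $\Theta_\infty=\ell+O(\log\ell)$. It also shows that $\Theta(x_\nu)$, when $m_\nu=\nu+1$, and $\Theta_\infty-\Theta(x_\nu)$, when $m_\nu=\ell-\nu$, are equal to $m_\nu+O(\log(1+m_\nu))$. Direct integration gives
\[
b\,Q(x)=\left(\frac{\pi}{\Theta_\infty\sin(\pi\Theta(x)/\Theta_\infty)}\right)^2.
\]
At $x=x_\nu$, the angle in this formula or its supplement equals $\frac{\pi m_\nu}{\ell+1}(1+O(m_\nu^{-1/2}))$, and $\frac{\pi m_\nu}{\ell+1}\le\frac\pi2$. The lemma now follows from \eqref{quad}.
\end{proof}

The following lemma compares two passages that agree at both ends. It matters later that the dependence on $|H(x)-x|$ is linear.

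\begin{lemma}\label{passage}
Let $\phi$ and $\psi$ have the same length $\ell$, with orbits $x_\nu$ and $y_\nu$. Let $H:[x_0,x_\ell]\to[y_0,y_\ell]$ be an increasing homeomorphism with $H\circ\phi=\psi\circ H$ on $[x_0,x_{\ell-1}]$. Suppose that $\eps>0$ is small, that $|\phi-\psi|\le\eps$ on the common domain, and that $|x_\nu-y_\nu|\le\eps$ for $\nu=0,1,\ell-1,\ell$. Then, for $x\in W_0$ and $0\le k<\ell$,
\[
|H(\phi^kx)-\phi^kx|\lesssim|H(x)-x|+\eps^{1/5}.
\]
\end{lemma}

\begin{proof}
Let $M=\lfloor\eps^{-1/5}\rfloor$ and $W_\nu'=[y_\nu,y_{\nu+1}]$. We first compare the two orbits near their ends, in the manner of \cite[Proposition 4.1]{dFdM}. Put $e_\nu=|x_\nu-y_\nu|/|W_\nu|$, and let $1\le\nu\le\ell-2$. Then $y_\nu\in[x_0,x_\ell]$ and $|\phi(y_\nu)-y_{\nu+1}|\le\eps$. If either $e_\nu$ or $e_{\nu+1}+\eps m_\nu^2$ is small, then $y_\nu\in W_{\nu-1}\cup W_\nu$. On this interval $D\phi=\exp(O(m_\nu^{-2}))|W_{\nu+1}|/|W_\nu|$. In either case, therefore,
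\[
e_{\nu+1}=\exp(O(m_\nu^{-2}))\,e_\nu+O(\eps m_\nu^2).
\]
Start from $e_1,e_{\ell-1}\lesssim\eps$ and move towards the middle. As $\eps M^3$ is small, induction gives $e_\nu\lesssim\eps m_\nu^3$ as long as $m_\nu\le M+2$. That is,
\begin{equation}\label{ends}
|x_\nu-y_\nu|\lesssim\eps m_\nu\qquad(m_\nu\le M+2).
\end{equation}

Let $P$ be the piecewise affine map with $P(x_\nu)=y_\nu$. The intervals $W_\nu$ with $m_\nu>M$ form an interval of length $O(1/M)$, and so do their images. With \eqref{ends} this yields $\|P-\Id\|\lesssim\eps M+1/M\lesssim\eps^{1/5}$.

Let $\phi_\nu,\psi_\nu:[0,1]\to[0,1]$ be the affine rescalings of $\phi:W_\nu\to W_{\nu+1}$ and $\psi:W_\nu'\to W_{\nu+1}'$. Both are $O(m_\nu^{-2})$-close to the identity. If $m_\nu\le M$, then \eqref{ends} gives $|\phi(x)-\psi(Px)|\lesssim\eps m_\nu$ on $W_\nu$, and hence $\|\phi_\nu-\psi_\nu\|\lesssim\eps m_\nu^3$. Therefore
\[
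\sum_\nu\|\phi_\nu-\psi_\nu\|\lesssim\eps M^4+1/M\lesssim\eps^{1/5}.
\]
By \eqref{tail}, all compositions of consecutive maps $\psi_\nu$ are uniformly Lipschitz. A telescoping sum then shows that $|P(\phi^kx)-\psi^k(Px)|\lesssim\eps^{1/5}$ for $x\in W_0$. Finally, $\psi^k$ is uniformly Lipschitz on $W_0'$, and
\[
|H\phi^kx-\phi^kx|\le|\psi^kHx-\psi^kPx|+|\psi^kPx-P\phi^kx|+|P\phi^kx-\phi^kx|.
\]
The first term is $O(|Hx-x|+\eps^{1/5})$, and the other two are $O(\eps^{1/5})$.
\end{proof}

\subsection{Bridges of a multicritical circle map}
Let $\mathcal C_n=\crit f^{q_{n+1}}$. The following is a version of the bridges of \cite{EdF,EG} that does not refer to a partition.

\begin{definition}
Let $x_\nu=f^{\nu q_{n+1}}(x_0)$ and $\ell\ge1$. The orbit segment $x_0,\dots,x_\ell$ is a \emph{bridge of level $n$} if $\mathcal C_n$ is disjoint from $[x_{-1},x_{\ell+1}]$ and meets both $[x_{-4},x_0]$ and $[x_\ell,x_{\ell+4}]$. These brackets denote the arcs traversed by the orbit.
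\end{definition}

The conjugacy maps bridges of $f$ to bridges of $g$ of the same length. On a bridge, $W_\nu=I_{n+1}(x_\nu)$.

\begin{lemma}\label{bridge}
There are constants $L>1$ and $\delta_*>0$ with the following properties.
\begin{enumerate}
\item[(a)] A bridge of level $n$ is contained in some arc $T_n(x')$. After an affine change of coordinates that divides lengths by a number comparable to $\lambda_n(x_0)$, the map $f^{q_{n+1}}|_{[x_0,x_\ell]}$ is $L$-controlled. In particular $\lambda_{n+1}(x_\nu)\asymp\lambda_n(x_\nu)m_\nu^{-2}$.
\item[(b)] If $\lambda_{n+1}(x)\le\delta_*\lambda_n(x)$, then $x=x_\nu$ for some bridge of level $n$ and some $0\le\nu<\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every arc $T_n(x')$ meets $\mathcal C_n$, since its first $q_{n+1}$ iterates cover the circle. So a closed arc disjoint from $\mathcal C_n$ lies in the arc $T_n(x')$ that has the same left endpoint. Thus $\lambda_n\asymp\lambda_n(x_0)$ on $[x_{-1},x_{\ell+1}]$.

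Let $z\in\mathcal C_n$, say $f^i(z)=c\in\crit f$ with $i<q_{n+1}$. Lemma \ref{distortion}(a) and \eqref{scales} give $\lambda_{n+1}(z)/\lambda_n(z)\gtrsim\lambda_{n+1}(c)/\lambda_n(c)\asymp1$. By \eqref{scales} again,
\begin{equation}\label{spots}
\lambda_{n+1}\asymp\lambda_n\ \text{ at all points within five $f^{\pm q_{n+1}}$-steps of }\mathcal C_n.
\end{equation}
Hence the arcs $[x_{-1},x_0]$, $W_0$, $W_{\ell-1}$ and $[x_\ell,x_{\ell+1}]$ all have length $\asymp\lambda_n(x_0)$. Consequently $r\asymp1$ on $[x_0,x_\ell]$ in Lemma \ref{distortion}, with $j=q_{n+1}$. Parts (b) and (c) of that lemma give the required bounds on derivatives. Part (d) and Lemma \ref{yoccoz} give the bounds on $|W_\nu|$. This proves (a).

If $\delta_*$ is small, \eqref{spots} shows that a point $x$ as in (b) has $[f^{-q_{n+1}}x,f^{2q_{n+1}}x]\cap\mathcal C_n=\emptyset$. Prolong this orbit segment in both directions for as long as its arc avoids $\mathcal C_n$, and label the result $x_{-1},\dots,x_{\ell+1}$.
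\end{proof}

\begin{corollary}\label{lower}
For all $x$ we have $\lambda_n(x)\ge C^{-n}q_{n+1}^{-2}$.
\end{corollary}

\begin{proof}
An arc $T_n(x')$ contains at most $2(a_{n+1}+1)$ non-overlapping arcs $I_{n+1}(\cdot)$. So bridges of level $n$ have length $O(a_{n+1})$, and Lemma \ref{bridge} gives $\lambda_{n+1}(x)\gtrsim\lambda_n(x)a_{n+1}^{-2}$ for all $x$. Multiply these inequalities and use $a_0\cdots a_n\le q_{n+1}$.
\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{secC}

We assume \eqref{hyp} throughout this section. The exponent $\theta>0$ depends only on $f$ and $g$, and it will be decreased a bounded number of times. For an arc $U$, let $\ell_U$ be the affine map that agrees with $h$ at the endpoints of $U$, and put
\[
E(U)=\frac{\sup_U|h-\ell_U|}{|hU|}\in[0,1].
\]
If $h$ differs on $U$ by at most $\eta s|U|$ from some affine map of slope $s>0$, then $E(U)\lesssim\eta$.

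\begin{proposition}[Key estimate]\label{key}
For all $x\in S^1$ and all large $n$ we have $E(T_n(x))\le\eps_n^\theta$.
\end{proposition}

We prove this near $c_0$ in Section \ref{secbase}, and at all points in Section \ref{secspread}.

\subsection{The conjugacy near the given critical point}\label{secbase}
Write $I_n=I_n(c_0)$ and $J_n=J_n(c_0)$. For $x\in J_n$ put $u_n(x)=|B_n^g(hx)-B_n^f(x)|$. Since $B_n^f=-s_n^fB_{n+1}^f$, and similarly for $g$, we have
\begin{equation}\label{change}
u_n(x)\lesssim u_{n+1}(x)+\eps_n\qquad(x\in J_{n+1}).
\end{equation}
Lemma \ref{metric}(a) gives
\begin{equation}\label{forward}
\begin{aligned}
u_n(f^{q_n}x)&\lesssim u_n(x)+\eps_n\qquad(x\in I_{n+1}),\\
u_n(f^{q_{n+1}}x)&\lesssim u_n(x)+\eps_n\qquad(x\in I_n).
\end{aligned}
\end{equation}
For $x\in I_n$ and $t=B_n^f(x)$ we have $|\eta_n^g(H_nt)-\eta_n^g(t)|\lesssim u_n(f^{q_{n+1}}x)+\eps_n$. So Lemma \ref{distortion}(a), applied to $g$, gives
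\begin{equation}\label{backward}
u_n(x)\lesssim\big(u_n(f^{q_{n+1}}x)+\eps_n\big)^{1/A}\qquad(x\in I_n).
\end{equation}

Our first lemma says that $C^0$ closeness already locates each critical point of the return map, even when several of them cluster together.

\begin{lemma}\label{match}
If $z\in\mathcal C_n\cap I_n$, then $u_n(z)\lesssim\eps_n^\theta$.
\end{lemma}

\begin{proof}
Let $X=B_n^f(\mathcal C_n\cap I_n)\cup\{0,1\}$. It has at most $N'=2N+2$ elements, because the arcs $f^i(I_n)$, $i<q_{n+1}$, do not overlap.

Let $y\in H_n(X)$ and $r=\dist(y,X)$. If $r>0$, then $y$ is a critical point of $\eta_n^g$ and $[y,y+r]\subset[0,1]$. For $0<t\le r/2$, Lemma \ref{distortion}(b) gives
\[
\eta_n^f(y+t)-\eta_n^f(y)\gtrsim r^At,\qquad\eta_n^g(y+t)-\eta_n^g(y)\lesssim t^{1+1/A}.
\]
Hence $r^A\lesssim t^{1/A}+\eps_n/t$. Either $r\le2\eps_n^{1/2}$, or we may take $t=\eps_n^{1/2}$. In both cases $r\le\eps'$, where $\eps'=C\eps_n^\theta$.

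It remains to see that $H_n(z)$ is close to the right point of $X$. Let $\Pi(y)$ be the point of $X$ nearest to $y$, taking the left one in case of a tie. Given $z_0\in X$, define $z_{k+1}=\Pi(H_nz_k)$. The map $\Pi\circ H_n$ is non-decreasing on $X$, so this sequence is monotone and $z_{N'+1}=z_{N'}$. By \eqref{qs},
\[
|z_k-z_{k-1}|^A\lesssim|H_nz_k-H_nz_{k-1}|\le|z_{k+1}-z_k|+2\eps'.
\]
Descending from $k=N'$, we get $|z_1-z_0|\lesssim(\eps')^{1/A^{N'}}$. Finally, $|H_nz_0-z_0|\le|z_1-z_0|+\eps'$.
\end{proof}

\begin{lemma}\label{propagate}
Let $a=a_{n+1}$ and $\Phi_j=f^{q_n+jq_{n+1}}$. For $x\in I_{n+1}$ and $0\le j<a$,
\begin{equation}\label{prop}
u_n(\Phi_jx)\lesssim u_n(x)+\eps_n^\theta.
\end{equation}
\end{lemma}

\begin{proof}
The arcs $\Delta_j=\Phi_j(I_{n+1})$ are consecutive, and those with $0\le j<a$ fill the closure of $I_n\setminus I_{n+2}$. Both $\Delta_{-1}$ and $\Delta_a$ meet $\mathcal C_n$, as they contain $f^{q_n-q_{n+1}}(c_0)$ and $c_0$ respectively. Call $j\in\{0,\dots,a-1\}$ \emph{special} if $j=0$, if $j=a-1$, or if $\Delta_j$ meets $\mathcal C_n$. There are at most $4N+2$ special indices.

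We claim that each special $j>0$ has a \emph{marker}, that is, a point $w\in I_{n+1}$ with
\[
u_n(w)\lesssim\eps_n^\theta\qquad\text{and}\qquad u_n(\Phi_jw)\lesssim\eps_n^\theta.
\]
For $j=a-1$ take $w=f^{q_{n+1}}(c_0)$. Then $\Phi_jw=f^{q_{n+2}}(c_0)$. Both points are endpoints of $J_{n+1}$, where $u_{n+1}\le\eps_{n+1}$, so \eqref{change} applies. Otherwise choose $w$ with $\Phi_jw\in\mathcal C_n$. Since $q_n+(j+1)q_{n+1}\le q_{n+2}$, we have $w\in\mathcal C_{n+1}\cap I_{n+1}$. The claim follows from Lemma \ref{match} at levels $n$ and $n+1$, and from \eqref{change}.

By \eqref{forward}, the estimate \eqref{prop} holds for $j=0$. Suppose that it holds up to a special index $j$, and let $j'$ be the next special index. We extend it up to $j'$, with a larger constant and a smaller $\theta$. This will happen only a bounded number of times.

If $j'-j\le10$, use \eqref{forward}. Otherwise let $w$ be a marker for $j'$, and put $x_\nu=\Phi_{j+2+\nu}(w)$ and $\ell=j'-j-4$. Then $x_0,\dots,x_\ell$ is a bridge of level $n$. The inductive hypothesis applied to $w$, followed by \eqref{forward}, bounds $u_n(x_0)$ and $u_n(x_1)$ by $C\eps_n^\theta$. Starting from $x_{\ell+2}=\Phi_{j'}w$ and using \eqref{backward} three times, we bound $u_n(x_\ell)$ and $u_n(x_{\ell-1})$ in the same way, with a smaller $\theta$.

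By Lemmas \ref{bridge}(a) and \ref{metric}(a), we can now apply Lemma \ref{passage} to this bridge and its image under $h$, in the charts $-B_n^f$ and $-B_n^g$. For any $x\in I_{n+1}$, one of the points $\Phi_{j+2}x$, $\Phi_{j+3}x$ lies in $W_0$, and \eqref{prop} holds for it by \eqref{forward}. Lemma \ref{passage} then gives \eqref{prop} up to the index $j'-3$. The remaining three indices follow from \eqref{forward}.
\end{proof}

The last step near $c_0$ follows \cite{dFdM,EG}: we estimate $u_n$ at the vertices of a deeper partition and then optimize the depth.

\begin{lemma}\label{base}
We have $E(J_n)\lesssim\eps_n^\theta$.
\end{lemma}

\begin{proof}
We claim that, for some constant $K>1$, every vertex $v\in J_n$ of $\mathcal P_{n+p}(c_0)$ satisfies $u_n(v)\le K^{p+1}\eps_n^\theta$. We argue by induction on $p$, for all large $n$ at once. For $p=0$ the vertices are $c_0$ and the endpoints of $J_n$, where $u_n\le\eps_n$.

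Let $p\ge1$. If $v\in J_{n+1}$, use the inductive hypothesis at level $n+1$ and \eqref{change}. Otherwise $v=\Phi_j(v')$ with $v'\in I_{n+1}$ and $0\le j<a_{n+1}$. Write $v=f^i(c_0)$. The arcs $f^k(I_{n+1})$ with $0<k<q_{n+2}$ do not contain $c_0$, so $i\ge q_n+jq_{n+1}$. Thus $v'$ is also a vertex of $\mathcal P_{n+p}(c_0)$. The inductive hypothesis, \eqref{change} and Lemma \ref{propagate} give $u_n(v)\le CK^p\eps_n^\theta$, with $C$ independent of $K$. This proves the claim.

The atoms of $\mathcal P_{n+p}(c_0)$ in $J_n$ have length $O(\kappa^p|I_n|)$, and $H_n$ is increasing. Hence $\|H_n-\Id\|\lesssim K^p\eps_n^\theta+\kappa^p$. Take $p=\lfloor\theta\log(1/\eps_n)/(2\log K)\rfloor$.
\end{proof}

\subsection{Spreading the estimate around the circle}\label{secspread}

\begin{lemma}\label{rules}
\begin{enumerate}
\item[(a)] If $U\subset V$, then
\[
\Big|\frac{|hU|/|U|}{|hV|/|V|}-1\Big|\le2E(V)\frac{|V|}{|U|}\qquad\text{and}\qquad E(U)\lesssim E(V)\frac{|V|}{|U|}.
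\]
\item[(b)] If $j\in\mathbb Z$ and both $\Dist(f^j,U)$ and $\Dist(g^j,hU)$ are at most $\eta$, then $E(U)\le E(f^jU)+O(\eta)$.
\item[(c)] If $U$ is a short arc containing a critical point $c$ of criticality $d$, then $E(U)\lesssim E(fU)^{1/d}+|U|+|hU|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from the definition. For (b), write $h=g^{-j}\circ h\circ f^j$ and rescale all four arcs to $[0,1]$. The rescaled $f^j$ and $g^{-j}$ are $O(\eta)$-close to the identity, and distances to the identity are subadditive under composition.

For (c), let $\omega(t)=t|t|^{d-1}$. Write $f=f(c)+\omega\circ\varphi_f$ and $g=g(hc)+\omega\circ\varphi_g$; here we use that corresponding criticalities agree. The maps $\tilde h=\varphi_g\circ h\circ\varphi_f^{-1}$ and $\hat h(t)=h(f(c)+t)-h(f(c))$ satisfy $\omega\circ\tilde h=\hat h\circ\omega$. Put $s=|h(fU)|/|fU|$. Since $\hat h(0)=0$, we have $|\hat h(t)-st|\le2E(fU)s|fU|$ on $\omega(\varphi_fU)$. Now $|\omega^{-1}(t)-\omega^{-1}(t')|\le2|t-t'|^{1/d}$ and $|fU|^{1/d}\le|\varphi_fU|$. Therefore
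\[
|\tilde h(t)-s^{1/d}t|\lesssim E(fU)^{1/d}s^{1/d}|\varphi_fU|\qquad(t\in\varphi_fU).
\]
The distortions of $\varphi_f$ on $U$ and of $\varphi_g$ on $hU$ are $O(|U|)$ and $O(|hU|)$. We conclude as in (b).
\end{proof}

The \emph{relative length} of an arc $U\ni x$ at level $n$ is $|U|/\lambda_n(x)$. We say that $x$ is \emph{$\theta$-good} at level $n$ if $E(U)\le\delta^\theta$ for every arc $U\ni x$ whose relative length $\delta$ lies in $[\eps_n^\theta,\theta]$. This property persists when $\theta$ is decreased.

\begin{lemma}\label{good}
There is $\theta>0$ such that every point is $\theta$-good at every large level.
\end{lemma}

\begin{proof}
If $x\in T_n(c_0)$ and $\delta$ is small, then $U\subset T_n^*(c_0)\subset J_{n-3}$. Let $\theta_0$ be the exponent in Lemma \ref{base}. By Lemma \ref{rules}(a) and \eqref{hyp}, $E(U)\lesssim\eps_n^{\theta_0}/\delta\le\delta$ whenever $\delta\ge\eps_n^{\theta_0/2}$. So all points of $T_n(c_0)$ are $\theta$-good for some small $\theta$.

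Every point is mapped into $T_n(c_0)$ by some $f^j$ with $0\le j<q_{n+1}$. By Lemma \ref{decomp}, it suffices to prove the following: if the image of $x$ under a regular or critical step is $\theta$-good, then $x$ is $\theta'$-good, where $\theta'>0$ depends only on $\theta$, $f$ and $g$. The step has the same type for $g$ at $h(x)$ as for $f$ at $x$. We may assume $\theta\le1/A$, with $A$ as in \eqref{qs}.

Let $U\ni x$ have relative length $\delta\in[\eps_n^{\theta'},\theta']$. Below we use the goodness of the image point only for arcs of relative length between $C^{-1}\delta^A$ and $C\delta^{1/2}$. This range lies in $[\eps_n^\theta,\theta]$ if $\theta'$ is small.

\emph{Regular step $f^k$.} By Lemma \ref{decomp} and \eqref{qs}, $\Dist(f^k,U)\lesssim\delta$ and $\Dist(g^k,hU)\lesssim\delta^{1/A}$. The arc $f^kU$ has relative length $\asymp\delta$. So Lemma \ref{rules}(b) gives $E(U)\lesssim\delta^\theta$.

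\emph{Critical step near $c$.} Put $\beta=\theta/4$, and let $U'$ be the shortest arc containing $U$ and $c$.

Suppose first that $|x-c|>\delta^{1-\beta}\lambda_n(x)$. Then $|U|/|U'|\le\delta^\beta$. By \eqref{local} and \eqref{qs}, both $\Dist(f,U)$ and $\Dist(g,hU)$ are $O(\delta^{\beta/A})$. Lemmas \ref{distortion}(a) and \ref{rules}(b) give $E(U)\lesssim\delta^\theta+\delta^{\beta/A}$.

In the opposite case, $U'$ has relative length $\delta'\in[\delta,2\delta^{1-\beta}]$, and $fU'$ has relative length $\asymp(\delta')^d$. Lemma \ref{rules}(c) and \eqref{qs} give $E(U')\lesssim(\delta')^\theta$. By Lemma \ref{rules}(a),
\[
E(U)\lesssim(\delta')^{1+\theta}/\delta\lesssim\delta^{(1-\beta)(1+\theta)-1}\le\delta^{\theta/2}.
\]

In all cases $E(U)\lesssim\delta^{\beta/A}$. Hence $E(U)\le\delta^{\theta'}$ if $\theta'$ is small enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
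Let $\theta$ be given by Lemma \ref{good}. Fix $x$ and a large level $m$, and put $U=T_m(x)$. Let $\delta=\eps_m^\gamma$, where $\gamma\le\theta/12$ is a small positive constant. Let $p\ge1$ be the least integer with $\lambda_m(x)\le\delta\lambda_{m-p}(x)$, and put $n=m-p$.

By \eqref{scales}, $p\le C\gamma\log(1/\eps_m)+C$. By \eqref{hyp}, $\log(1/\eps_m)\le m$ for large $m$. So, if $\gamma$ is small, we have $n\ge m/2$ and $\eps_n\le2^p\eps_m\le\eps_m^{1/2}$. In particular $\eps_n^\theta\le\delta^6$. The choice of $p$ gives
\[
\delta\lambda_{n+1}(x)<\lambda_m(x)\le\delta\lambda_n(x).
\]

If $\lambda_{n+1}(x)\ge\delta^4\lambda_n(x)$, then the relative length of $U$ at level $n$ lies between $\delta^5$ and $C\delta$. Lemma \ref{good} gives $E(U)\lesssim\delta^\theta$.

Otherwise, by Lemma \ref{bridge}, $x=x_\nu$ belongs to a bridge of level $n$ and $m_\nu\gtrsim\delta^{-2}$. Let $k=\lfloor1/\delta\rfloor$, so that $k<\nu$ and $m_k=k+1$. By \eqref{tail}, the map $f^{(\nu-k)q_{n+1}}$ sends $T_{n+1}(x_k)=W_{k-1}\cup W_k$ onto $T_{n+1}(x)\supset U$ with distortion $O(\delta)$. The same holds for $g$. Let $U'\ni x_k$ be the preimage of $U$ under this map. Then
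\[
\frac{|U'|}{\lambda_n(x_k)}\asymp\frac{|U|}{\lambda_{n+1}(x)}\cdot\frac{\lambda_{n+1}(x_k)}{\lambda_n(x_k)}\asymp\frac{|U|}{\lambda_{n+1}(x)}\,\delta^2,
\]
which lies between $C^{-1}\delta^3$ and $C\delta^2$. Lemmas \ref{good} and \ref{rules}(b) give $E(U)\lesssim\delta^\theta$ again.

In both cases $E(T_m(x))\le\eps_m^{\gamma\theta/2}$ for large $m$.
\end{proof}

\subsection*{Proof of Theorem \ref{thmC}}
Let $\eta=\eps_n^\theta$ be the bound in Proposition \ref{key}. If $y\in I_n(x)$, then $I_n(x)$ and $I_n(y)$ both lie in $T_n(f^{q_n}x)$ and have lengths comparable to it. If $y\in T_n(x)\setminus I_n(x)$, then $x\in I_n(y)$. So Lemma \ref{rules}(a) gives
\begin{equation}\label{osc}
|\log\sigma_n(y)-\log\sigma_n(x)|\lesssim\eta\qquad(y\in T_n(x)).
\end{equation}
Applied to $I_n(x)$ and $I_{n+1}(x)$ inside $T_n(x)$, the same lemma gives
\begin{equation}\label{shallow}
|\log\sigma_{n+1}(x)-\log\sigma_n(x)|\lesssim\eta^{1/2}\qquad\text{if }\lambda_{n+1}(x)\ge\eta^{1/2}\lambda_n(x).
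\end{equation}

Suppose now that $\lambda_{n+1}(x)<\eta^{1/2}\lambda_n(x)$. By Lemma \ref{bridge}, $x=x_\nu$ belongs to a bridge of level $n$ and $m_\nu\gtrsim\eta^{-1/4}$. Let $k=\lfloor\eta^{-1/5}\rfloor$, so that $m_k=k+1\le m_\nu$. The bridge and its image under $h$ have the same length $\ell$. When we apply Lemma \ref{profile} to both, the profiles and the constants $b$ cancel, and we get
\[
\frac{\sigma_{n+1}(x_\nu)}{\sigma_{n+1}(x_k)}=\frac{|hW_\nu|/|hW_k|}{|W_\nu|/|W_k|}=\exp\big(O(k^{-1/2})\big)=\exp\big(O(\eta^{1/10})\big).
\]
Since $\lambda_{n+1}(x_k)\asymp\eta^{2/5}\lambda_n(x_k)$, the estimate \eqref{shallow} applies at $x_k$. The bridge lies in a single arc $T_n(x')$, so \eqref{osc} compares $\sigma_n(x_k)$ with $\sigma_n(x_\nu)$. Altogether $|\log\sigma_{n+1}(x)-\log\sigma_n(x)|\lesssim\eta^{1/10}$. Theorem \ref{thmC} follows, with $\theta/20$ in place of $\theta$.\qed

\begin{remark}
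Apply Proposition \ref{key} at another critical point $c$. It gives $\|H_n-\Id\|\lesssim\eps_n^\theta$ there. By Lemma \ref{metric}(b), exponential convergence of renormalization at one critical point therefore implies exponential convergence at all of them.
\end{remark}

\section{Proof of Theorem \ref{thmB}}\label{secB}

Let $f$ be of class $C^\infty$. Its criticalities are then odd integers, and for every $s\ge1$ we have $|D^s\log Df|\le C_s\dist(\cdot,\crit f)^{-s}$. We obtain $g$ as a limit of smooth conjugates of $f$, in the spirit of Anosov and Katok \cite{AK}. The next lemma provides one step of the construction.

\begin{lemma}\label{tower}
There are constants $C_0,\Lambda,\Lambda_1,\Lambda_2,\dots>1$ and $t_0>0$ with the following property. For all large $n$ and all $t\in(0,t_0]$ there is a $C^\infty$ circle diffeomorphism $\Psi$ such that:
\begin{enumerate}
\item[(a)] $|\log D\Psi|\le C_0t$, and $\Psi=\Id$ on the $\Lambda^{-n}$-neighbourhood of $\crit f$;
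\item[(b)] $\Psi$ has fixed points $z,z'$ with $|z-z'|\le1/q_{n+1}$, $D\Psi(z)=1+t$ and $D\Psi(z')=1$;
\item[(c)] $\Psi\circ f\circ\Psi^{-1}=f\circ\psi$, where $\psi$ is a $C^\infty$ diffeomorphism with $\|\psi-\Id\|_{C^r}\le\Lambda_r^n\,t$ for every $r\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=q_{n+1}$. The arc $I_n(c_0)$ contains at most $4N$ critical points of $f^{q+1}$. Remove them, and let $V$ be the closed middle third of the longest remaining component. Write $V_i=f^i(V)$. The arcs $V_0,\dots,V_{q-1}$ are pairwise disjoint, and so are $V_1,\dots,V_q$.

Every $x\in V$ satisfies $\dist(x,\crit f^{q+1})\ge|V|\asymp\lambda_n(x)$. By Lemma \ref{distortion}, for $0\le i\le q$ we have on $V$
\begin{equation}\label{towerdist}
Df^i\asymp|V_i|/|V|,\qquad|D\log Df^i|\lesssim1/|V|,\qquad Df^q\asymp1.
\end{equation}
Part (c) of that lemma and \eqref{scales} also give $\dist(V_i,c)\gtrsim\lambda_n(c)$ for every $c\in\crit f$. As $\lambda_{n+1}(c)\asymp\lambda_n(c)$, there is $\Lambda>1$ such that $|V|$ and all these distances exceed $\Lambda^{-n}$.

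We claim that for each $r\ge1$ there is $M_r$ such that $|D^rf^i|\le M_r^n|V_i|$ on $V$, for $0\le i\le q$. For $r=1$ this follows from \eqref{towerdist}. Assume it up to order $r$, and let $1\le s\le r$. In Fa\`a di Bruno's formula for $D^s(\log Df\circ f^k)$, every term contains at least one derivative of $f^k$. So this function is bounded on $V$ by $M^n|V_k|$, for some $M=M(r)$. Summing over $k<i$ and using $\sum_{k<q}|V_k|\le1$, we get $|D^s\log Df^i|\le M^n$. Since $D^{r+1}f^i$ is $Df^i$ times a universal polynomial in these derivatives, the claim follows. In particular, all derivatives of $f^q|_V$ and of $f^{-q}|_{V_q}$ are bounded by exponentials in $n$.

Fix a $C^\infty$ function $\beta$ supported in $(-\frac12,\frac12)$, with $\beta(0)=0$ and $D\beta(0)=1$. Let $z_0$ be the midpoint of $V$, and put
\[
w_0(x)=x+t|V|\,\beta\big((x-z_0)/|V|\big),\qquad w_i=f^i\circ w_0\circ f^{-i}.
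\]
For small $t$ and $0\le i\le q$, the map $w_i$ is a $C^\infty$ diffeomorphism supported in $V_i$. Define $\Psi=w_1\circ\dots\circ w_q$. These factors have disjoint supports, so they commute.

For $x\in V$ and $1\le i\le q$ we have
\[
\log D\Psi(f^ix)=\log Dw_0(x)+\log Df^i(w_0x)-\log Df^i(x).
\]
This is $O(t)$ by \eqref{towerdist}, which proves (a). Some $V_i$ with $1\le i\le q$ has length at most $1/q$. Taking $z=f^i(z_0)$, and for $z'$ an endpoint of $V_i$, we get (b).

Finally, $f^{-1}\circ\Psi\circ f=w_0\circ\dots\circ w_{q-1}$. Hence
\[
\Psi\circ f\circ\Psi^{-1}=f\circ\psi,\qquad\text{where }\psi=w_0\circ w_q^{-1}.
\]
For $t=0$ we have $\psi=\Id$. The bounds on $1/|V|$ and on the derivatives of $f^{\pm q}$ show that $\|\partial_t\psi\|_{C^r}\le\Lambda_r^n$ for a suitable $\Lambda_r$. This proves (c).
\end{proof}

\subsection*{Proof of Theorem \ref{thmB}}
Since $\rho\notin\mathcal L$, there is an infinite set of levels along which $\frac1n\log q_{n+1}\to\infty$. Along this set, $M^nq_{n+1}^{-\gamma}\to0$ for all $M>1$ and $\gamma>0$. We choose levels $n_1<n_2<\cdots$ in it inductively. Put
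\[
Q_l=q_{n_l+1},\qquad t_l=Q_l^{-1/(l+1)},
\]
and let $\Psi_l,\psi_l,z_l,z_l'$ be given by Lemma \ref{tower} for $n_l$ and $t_l$. With $h_0=X_0=\Id$, define
\[
h_l=h_{l-1}\circ\Psi_l,\qquad X_l=X_{l-1}\circ h_{l-1}\circ\psi_l\circ h_{l-1}^{-1}.
\]
By induction, $h_l\circ f\circ h_l^{-1}=f\circ X_l$. Fix an integer $r\ge1$ and a small $\eta>0$. By taking $n_l$ large enough we can ensure that:
\begin{enumerate}
\item[(i)] $\|X_l-X_{l-1}\|_{C^{l+r}}\le2^{-l}\eta$;
\item[(ii)] $C_0t_l\le2^{-l-2}\Lambda^{-n_l}$, and $C_0t_l\le t_{l-1}/20$ if $l\ge2$;
\item[(iii)] $\|D\log Dh_{l-1}\|_{C^0}/Q_l\le t_l/10$.
\end{enumerate}
By (i), $X_l$ converges to a $C^\infty$ diffeomorphism $X$ that is $\eta$-close to the identity in $C^r$. So $g=f\circ X$ is a $C^\infty$ multicritical circle map, as close to $f$ as we wish.

By (ii) and Lemma \ref{tower}(a), the compositions $\Psi_{l+1}\circ\dots\circ\Psi_m$ are uniformly bi-Lipschitz and converge uniformly, as $m\to\infty$, to a homeomorphism $R_l$. By the chain rule and $\sum t_j<\infty$, the logarithms of their derivatives converge uniformly to $\sum_{j>l}\log D\Psi_j\circ R_j$. Thus $R_l$ is a $C^1$ diffeomorphism. It fixes each critical point of $f$, the maps $R_l^{\pm1}$ are $2$-Lipschitz, and $|\log DR_l|\le t_l/19$ for $l\ge1$.

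The diffeomorphism $h=R_0=\lim h_l$ satisfies $h\circ f=g\circ h$. Hence $g$ has the same critical points and the same signature as $f$, and $h$ is the conjugacy.

By (ii) and Lemma \ref{tower}(a), we have $|\log D\Psi_l|\le2^{-l-2}\dist(\cdot,\crit f)$. Summing over $l$ gives $|\log Dh|\le\dist(\cdot,\crit f)$. Therefore $h(x)=x+O(|x-c|^2)$ near each critical point $c$, and the rescaled conjugacy at $c$ satisfies $\|H_n-\Id\|\lesssim\lambda_n(c)\lesssim\kappa^n$. By Lemma \ref{metric}(b) and (c), $\dd_2(n)\lesssim\kappa^{n/3}$. This proves (1).

For (2), write $h=h_{l-1}\circ\Psi_l\circ R_l$, and consider the points $y_l=R_l^{-1}(z_l)$ and $y_l'=R_l^{-1}(z_l')$. Their distance is at most $2/Q_l$. By Lemma \ref{tower}(b) and (iii), for large $l$,
\[
|\log Dh(y_l)-\log Dh(y_l')|\ge\log(1+t_l)-\frac{t_l}{10}-\frac{2t_l}{19}\ge\frac12\,Q_l^{-1/(l+1)}.
\]
For any fixed $\alpha>0$, the ratio of the right-hand side to $(2/Q_l)^\alpha$ tends to infinity. So $Dh$ is not H\"older continuous with any exponent.\qed

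\end{document}
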